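\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Convergence for fractional reaction-diffusion equations]{Convergence to equilibrium for fractional reaction-diffusion equations with or without free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded nonnegative solutions of $\partial_tu+(-\Delta)^su=f(u)$, $0<s<1$, on the line, starting from compactly supported data. We treat both the Cauchy problem and the free boundary model of Chen, Du and Ni. For $s=1$, the theorems of Du--Matano and Du--Lou assert that such solutions converge to a steady state. Their proofs use the zero number and the phase plane, and neither tool is available for $s<1$.

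For every locally Lipschitz $f$ with $f(0)=0$, we prove that all limit profiles are constant or symmetrically decreasing steady states. If $f$ is $C^1$ with simple zeros, the solution converges to a single steady state. No analyticity of $f$, and no uniqueness or nondegeneracy of ground states, is assumed. The proof rests on a Lyapunov functional which stays bounded even when the solution spreads, and on the fact that a solution can drift along a family of ground states only towards smaller mass. For bistable $f$ we deduce a sharp vanishing-transition-spreading trichotomy for the free boundary problem, with the exact growth rate $t^{1/(1+2s)}$ of the range in the transition case.
\end{abstract}

\maketitle

\section{Introduction}

Populations whose individuals move by occasional long jumps are often modelled with the fractional Laplacian. For $s\in(0,1)$ and $x\in\R$ it is given by
\[
(-\Delta)^sv(x)={\rm p.v.}\int_\R K(x-y)[v(x)-v(y)]\,dy,\qquad K(x):=\frac{c_s}{|x|^{1+2s}},
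\]
where $c_s>0$ is chosen so that the Fourier symbol is $|\xi|^{2s}$. In this paper we determine, for general growth functions $f$, the long-time behaviour of the free boundary problem
\begin{equation}\label{FB}
\begin{cases}
\partial_tu+(-\Delta)^su=f(u), & t>0,\ x\in(g(t),h(t)),\\[2pt]
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\[2pt]
\displaystyle h'(t)=\frac{\mu}{2s}\int_{g(t)}^{h(t)}u(t,x)[h(t)-x]^{-2s}dx, & t>0,\\[8pt]
\displaystyle g'(t)=-\frac{\mu}{2s}\int_{g(t)}^{h(t)}u(t,x)[x-g(t)]^{-2s}dx, & t>0,\\[6pt]
h(0)=-g(0)=h_0,\ \ u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $\mu,h_0>0$, and of the Cauchy problem
\begin{equation}\label{CP}
\partial_tu+(-\Delta)^su=f(u)\ \mbox{ for } t>0,\ x\in\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
The diffusion coefficient has been scaled to $1$. In \eqref{FB}, $u$ is the density of a species and $(g(t),h(t))$ is its range. Each end of the range advances in proportion to the mass that jumps across it.

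Problem \eqref{FB} is due to Chen, Du and Ni \cite{CDN1}. It is the fractional counterpart of the Stefan type model of Du and Lin \cite{DLin} and of the model with an integrable kernel of Cao, Du, Li and Li \cite{CDLL}. Well-posedness was proved in \cite{CDN1} for general $f$. The long-time behaviour was found for $f$ of Fisher-KPP type: there is a spreading-vanishing dichotomy \cite{CDN1}, and the spreading rates are known \cite{CDN2}. For \eqref{CP} with such $f$, see Cabr\'e and Roquejoffre \cite{CR}. These results require $f(u)/u$ to be nonincreasing, which excludes any Allee effect.

\subsection{Convergence to equilibrium for general growth functions}
For local diffusion the basic result is due to Du and Matano \cite{DM}. If $f$ is locally Lipschitz and $f(0)=0$, then every bounded solution of $u_t=u_{xx}+f(u)$ with nonnegative compactly supported data converges locally uniformly, either to a zero of $f$ or to a symmetrically decreasing steady state. Du and Lou \cite{DLou} proved the corresponding theorem for the Stefan problem. In both papers it leads to a sharp threshold between vanishing and spreading, of the kind first obtained by Zlato\v{s} \cite{Z}. In higher dimensions, convergence was proved by Busca, Jendoubi and Pol\'a\v{c}ik \cite{BJP} and by Du and Pol\'a\v{c}ik \cite{DP}, under nondegeneracy conditions on zeros of $f$. Muratov and Zhong \cite{MZ} developed an energy approach for symmetric decreasing data.

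Three obstacles arise when $s<1$. First, jumps can create new sign changes, so the zero number argument of \cite{DM,DLou} breaks down. Second, steady states do not solve an ordinary differential equation. Uniqueness and nondegeneracy of fractional ground states are known only for particular classes of $f$; see \cite{FL,FLS,FW,JZZ}. Third, the solution may approach a ground state sitting on top of an expanding plateau. The energy may then tend to $-\infty$, and the edges of the plateau act on the centre with a force of order $t^{-2s}$, which is not integrable in time if $s\le1/2$.

The closest nonlocal results that we know concern $u_t=J*u-u+f(u)$, with a smooth integrable kernel and bistable $f$. Zhang, Li and Yang \cite{ZLY} obtained convergence of a threshold solution along a sequence of times. Hu \cite{Hu} recently proved full convergence, assuming that $f$ is analytic or that the ground states are nondegenerate. We are not aware of any convergence theorem for \eqref{FB} or \eqref{CP} with general $f$.

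\subsection{Main results}
We always assume that $u_0$ belongs to
\[
\mathcal I_0:=\{w\in C(\R):\ w\ge0,\ w\not\equiv0,\ w=0\mbox{ outside }(-h_0,h_0)\},
\]
and that
\begin{description}
\item[(f1)] $f$ is locally Lipschitz on $[0,\infty)$ and $f(0)=0$.
\end{description}
We consider solutions which exist for all $t>0$ and are bounded. This is automatic if $f(u)\le0$ for all large $u$. We write $\omega(u)$ for the set of locally uniform limits of $u(t_n,\cdot)$ along sequences $t_n\to\infty$. A \emph{ground state based at $b$} is a bounded solution of
\[
(-\Delta)^sU=f(U)\ \mbox{ in }\R,\qquad U(\pm\infty)=b,
\]
which is even about some point $\xi$, called its centre, and satisfies $U'<0$ on $(\xi,\infty)$. Its base $b$ is necessarily a zero of $f$.

\begin{theorem}[Limit profiles]\label{T1}
Assume {\bf (f1)}, and let $u$ be a bounded solution of \eqref{FB} or \eqref{CP}. Then every element of $\omega(u)$ is either a constant zero of $f$ or a ground state with centre in $[-h_0,h_0]$. Moreover,
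\begin{equation}\label{neg}
\int_1^\infty\!\!\int_\R\big(\min\{\partial_tu,0\}\big)^2dx\,dt<\infty .
\end{equation}
For \eqref{FB}, either $(g(t),h(t))\to\R$, or the range stays bounded and $u(t,\cdot)\to0$ uniformly.
\end{theorem}

It follows that the number
\begin{equation}\label{gamma}
\gamma:=\inf_{x\in\R}\,\liminf_{t\to\infty}u(t,x)=\inf_{\phi\in\omega(u)}\,\inf_\R\phi
\end{equation}
is a zero of $f$. Our main result needs a condition only at this one zero.

\begin{theorem}[Convergence]\label{T2}
In the situation of Theorem \ref{T1}, suppose that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $f\in C^1([0,\infty))$ and $f'(\gamma)\neq0$;
\item[{\rm(b)}] $s\ge1/2$ and $f\ge0$ on $[\gamma,\gamma+\delta]$ for some $\delta>0$.
\end{itemize}
Then, as $t\to\infty$, $u(t,\cdot)$ converges locally uniformly, either to $\gamma$ or to a ground state based at $\gamma$. In particular, if $f$ is $C^1$ and its zeros are simple, then for every $s\in(0,1)$ all bounded solutions of \eqref{FB} and \eqref{CP} converge.
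\end{theorem}

The theorem covers nondegenerate monostable, bistable and multistable growth for all $s$, and combustion type growth for $s\ge1/2$. It is less complete than \cite{DM} in one respect: if neither (a) nor (b) holds, we obtain Theorem \ref{T1} but do not know whether $\omega(u)$ is a single point.

We apply these results to a strong Allee effect:
\begin{description}
\item[(f2)] $f\in C^1([0,\infty))$ has exactly three zeros $0<\theta<1$, and $f'(0)<0$, $f'(\theta)>0$, $f'(1)<0$.
\end{description}

\begin{theorem}[Trichotomy and sharp threshold]\label{T3}
Assume {\bf (f2)}. Then the solution of \eqref{FB} satisfies exactly one of the following as $t\to\infty$:
\begin{itemize}
\item[{\rm(i)}] {\bf (vanishing)} $h-g$ stays bounded and $u\to0$ uniformly;
\item[{\rm(ii)}] {\bf (transition)} $u$ converges uniformly to a ground state $U$ based at $0$, and
\[
\lim_{t\to\infty}\frac{h(t)^{1+2s}}{t}=\lim_{t\to\infty}\frac{|g(t)|^{1+2s}}{t}=\frac{(1+2s)\mu}{2s}\int_\R U\,dx;
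\]
\item[{\rm(iii)}] {\bf (spreading)} $u\to1$ locally uniformly, and $\min\{h(t),-g(t)\}\ge c\,t^{\max\{1,\,2/(1+2s)\}}$ for some $c>0$ and all large $t$.
\end{itemize}
If $u_0=\alpha\psi$ with $\psi\in\mathcal I_0$, then there is $\alpha^*\in(0,\infty]$ such that {\rm(i)}, {\rm(ii)} and {\rm(iii)} occur for $\alpha<\alpha^*$, $\alpha=\alpha^*$ and $\alpha>\alpha^*$, respectively. We have $\alpha^*<\infty$ if $\int_0^1f>0$ and $\psi$ is positive on a sufficiently long interval.
\end{theorem}

Section 2 collects basic estimates. In Section 3 we prove Theorem \ref{T1} by means of the functional
\[
\cE(u)=E(u)-\inf_{0\le v\le u}E(v),
\]
where $E$ is the usual energy. It is nonnegative by definition, and it still dissipates along the flow. It refines the principle, found in \cite{MZ}, that negative energy signals spreading. (For large time monotonicity with local diffusion and Fisher-KPP type $f$, compare \eqref{neg} with \cite{GH}.)

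In Section 4 we show, for arbitrary $C^1$ functions $f$, that a nonzero even solution of the linearized equation at a ground state has nonzero integral. As in Frank and Lenzmann \cite{FL}, we use nodal domains of the Caffarelli--Silvestre extension, but we need no information on the Morse index. The interplay between the odd and even sectors also appears in Fall and Weth \cite{FW}. Theorem \ref{T2} is proved in Section 5. Its first part follows the normal hyperbolicity idea of Hale and Raugel \cite{HR}. The new point is that the force exerted by distant fronts, though possibly not integrable, always decreases the mass. Theorem \ref{T3} is proved in Section 6.

\section{Basic estimates}

We write $A:=(-\Delta)^s$ and $u(t):=u(t,\cdot)$, and fix $M$ with $0\le u\le M$. After changing $f$ on $(M+1,\infty)$ and setting $f=0$ on $(-\infty,0)$, we may assume that $f$ vanishes for large arguments and is Lipschitz on $\R$, with constant $L$. For \eqref{CP}, $u$ is the bounded mild solution, which is classical for $t>0$, and we set $(g(t),h(t))=\R$. For \eqref{FB} we use \cite[Theorems 1.1 and 3.1]{CDN1}: the solution is unique, continuous on $[0,\infty)\times\R$ and classical inside the range, and
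\begin{equation}\label{bdry}
u(t,x)\le C_T\,t^{-1/2}\,{\rm dist}\big(x,\R\setminus(g(t),h(t))\big)^s\quad\mbox{for }0<t\le T.
\end{equation}
In particular $g,h\in C^1((0,\infty))$.

The heat kernel $p_t$ of $A$ is positive and even, with $\partial_xp_t<0$ for $x>0$. We use the standard properties (see \cite{BG}; the derivative bounds follow by subordination)
\begin{equation}\label{heat}
|\partial_x^kp_t(x)|\le\frac{C_k\,t}{(t^{1/(2s)}+|x|)^{1+2s+k}},\qquad \lim_{|x|\to\infty}\frac{p_t(x)}{K(x)}=t .
\end{equation}
The kernel of $(A+\lambda)^{-1}$ is $G_\lambda:=\int_0^\infty e^{-\lambda t}p_t\,dt$. For $a\ge1$, the weight
\begin{equation}\label{weight}
\varrho(x):=(1+x^2/a^2)^{-(1+2s)/2}\quad\mbox{satisfies}\quad|A\varrho|\le Ca^{-2s}\varrho;
\end{equation}
see \cite[Lemma 2.1]{BV}. The value of $a$ will be fixed in Section 4.

We use the maximum principle in two standard forms. In the classical form, $z$ is bounded and continuous, $z^+\to0$ as $|x|\to\infty$ locally uniformly in $t$, and $z_t+Az\le Cz$ wherever $z>0$. Then the inequality $z\le0$ persists in time. The weak form, for $H^s$ solutions, is obtained by testing with $z^+$. Finally, for odd $z$ and $x>0$,
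\begin{equation}\label{odd}
Az(x)={\rm p.v.}\int_0^\infty K^-(x,y)[z(x)-z(y)]\,dy+2z(x)\int_0^\infty K(x+y)\,dy,
\end{equation}
where $K^-(x,y):=K(x-y)-K(x+y)>0$.

\begin{lemma}[Equation on the whole line]\label{L-whole}
Let $\sigma(t,x):=\int_\R K(x-y)u(t,y)\,dy$ for $x\notin[g(t),h(t)]$, and $\sigma:=0$ otherwise. Then, in the sense of distributions,
\begin{equation}\label{whole}
u_t+Au=f(u)-\sigma\quad\mbox{in }(0,\infty)\times\R .
\end{equation}
\end{lemma}

\begin{proof}
Only \eqref{FB} needs attention. The free boundary conditions say that
\begin{equation}\label{flux}
\int_{h(t)}^\infty\sigma\,dx=\frac{c_s}\mu h'(t),\qquad\int^{g(t)}_{-\infty}\sigma\,dx=-\frac{c_s}\mu g'(t),
\end{equation}
so $\sigma$ is locally integrable. Clearly \eqref{whole} holds off the two curves. Let $\varphi_\eps=\varphi(t,x)\chi((x-h(t))/\eps)$, where $\varphi$ is a test function and $\chi$ is a cut-off equal to $1$ near $0$. Then $|A\varphi_\eps|\le C\eps(\eps+|x-h(t)|)^{-1-2s}$. By \eqref{bdry}, $\iint u\,\partial_t\varphi_\eps=O(\eps^s)$ and $\iint uA\varphi_\eps=O(\eps^{1-s})$. Hence the curve $x=h(t)$ contributes nothing, and the same holds for $x=g(t)$.
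\end{proof}

Consequently
\begin{equation}\label{duh}
u(t)=p_{t-\tau}*u(\tau)+\int_\tau^tp_{t-r}*[f(u)-\sigma](r)\,dr\le e^{L(t-\tau)}p_{t-\tau}*u(\tau).
\end{equation}
In particular $u\le C_T\varrho$ for $t\le T$. For \eqref{FB}, integration in $x$ gives the mass balance
\begin{equation}\label{mass}
\frac d{dt}\Big[\|u(t)\|_1+\frac{c_s}\mu\big(h(t)-g(t)\big)\Big]=\int_\R f(u)\,dx,
\end{equation}
which is the identity behind the entropy function of \cite{CDN1}.

\begin{lemma}[Interior estimate]\label{L-reg}
For $\tau\in(0,1]$ there is $C_\tau$ such that $\|u(t)\|_{C^{1,s}([x_0-1,x_0+1])}\le C_\tau$ whenever $t>\tau$ and $[x_0-2,x_0+2]\subset(g(t-\tau),h(t-\tau))$.
\end{lemma}

\begin{proof}
Testing \eqref{whole} with $\varrho(\cdot-x_0)$ gives $\int_{t-\tau}^t\int\sigma\varrho(\cdot-x_0)\le C$. In \eqref{duh} write $f(u)=\chi f(u)+(1-\chi)f(u)$, with a cut-off $\chi$ equal to $1$ on an interval around $x_0$. By \eqref{heat}, on a smaller cylinder all terms except the one containing $\chi f(u)$ have bounded $x$-derivatives of every order. That term gains $s$ derivatives, because $\|p_t*\varphi\|_{C^{\beta+s}}\le Ct^{-1/2}\|\varphi\|_{C^\beta}$ for $t\le1$ and $0\le\beta\le1$. Here $C^0$ and $C^1$ are read as $L^\infty$ and $W^{1,\infty}$. Since $f$ is Lipschitz, finitely many repetitions on shrinking cylinders give the result.
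\end{proof}

As $1+s>2s$, the lemma also bounds $Au$ and $u_t$. So translates $u(t_n+\cdot,x_n+\cdot)$ whose distance to the free boundaries tends to infinity converge, along a subsequence, to classical solutions. Likewise, bounded steady states lie in $C^{1,s}(\R)$.

Next we adapt the reflection argument of \cite{DM,DLou}; see \cite{JW} for fractional equations on fixed domains.

\begin{lemma}[Reflection]\label{L-refl}
For $t\ge0$, $\lambda\ge h_0$ and $x\ge0$,
\begin{equation}\label{refl}
u(t,\lambda+x)\le u(t,\lambda-x),\qquad u(t,-\lambda-x)\le u(t,-\lambda+x).
\end{equation}
For \eqref{FB} we have $|g+h|\le2h_0$, and $u(t)\to0$ uniformly if $h-g$ is bounded.
\end{lemma}

\begin{proof}
Let $\lambda\ge h_0$. For \eqref{FB}, suppose for the moment that $g+h\le2\lambda$ on $[0,t_1]$. The odd function $z(t,x)=u(t,\lambda+x)-u(t,\lambda-x)$ satisfies $z(0,x)\le0$ for $x>0$. If $z(t,x)>0$ with $x>0$ and $t\le t_1$, then both points $\lambda\pm x$ lie in the range, so $z_t+Az\le Lz$ there. By \eqref{odd}, $e^{-(L+1)t}z$ has no positive maximum over $[0,t_1]\times[0,\infty)$. This gives the first inequality in \eqref{refl} for $t\le t_1$.

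If $g+h$ exceeded $2h_0$, then for small $\eps>0$ there would be a first time $t_1$ with $(g+h)(t_1)=2h_0+\eps(1+t_1)=:2\lambda$, and then $(g+h)'(t_1)\ge\eps$. But with $r=h(t_1)-\lambda$,
\[
(g+h)'(t_1)=\frac\mu{2s}\int_0^rz(t_1,x)\big[(r-x)^{-2s}-(r+x)^{-2s}\big]dx\le0 .
\]
So $g+h\le2h_0$. The remaining inequalities follow on replacing $x$ by $-x$.

If $h-g$ is bounded, then $h'\ge c\|u(t)\|_1$, so $\int_0^\infty\|u(t)\|_1dt<\infty$. By \eqref{duh}, $\|u(t+2)\|_\infty\le C\int_t^{t+1}\|u(\tau)\|_1d\tau\to0$.
\end{proof}

By \eqref{refl}, $u(t)$ is nondecreasing on $(-\infty,-h_0]$ and nonincreasing on $[h_0,\infty)$, and
\begin{equation}\label{far}
u(t,x)\le u(t,y)\quad\mbox{if }|x|\ge|y|+2h_0 .
\end{equation}
Lemma \ref{L-refl} also proves the last assertion of Theorem \ref{T1}. In all cases $\omega(u)$ is nonempty, compact and connected in the topology of locally uniform convergence. We fix a metric $\bd$ for this topology.

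\section{One-sided dissipation and limit profiles}

\subsection{The Lyapunov functional}
For $v,w\in H^s(\R)$ let
\[
\langle v,w\rangle_s:=\frac12\iint K(x-y)[v(x)-v(y)][w(x)-w(y)]\,dx\,dy,\qquad[v]^2:=\langle v,v\rangle_s,
\]
and $E(v):=\frac12[v]^2-\int F(v)$, where $F(r)=\int_0^rf$. With $\wedge,\vee$ denoting minimum and maximum, we have the well-known inequality
\begin{equation}\label{submod}
E(v\wedge w)+E(v\vee w)\le E(v)+E(w).
\end{equation}
Let $H_t$ be the space of functions in $H^s(\R)$ that vanish outside $(g(t),h(t))$.

\begin{lemma}\label{L-weak}
We have $u\in L^\infty_{\rm loc}((0,\infty);H^s)$ and $u_t\in L^2_{\rm loc}((0,\infty);L^2)$. For a.e.\ $t$,
\begin{equation}\label{weak}
\langle u(t),\varphi\rangle_s=\int_\R[f(u)-u_t]\varphi\,dx\quad\mbox{for all }\varphi\in H_t .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{CP} this is standard $L^2$ theory. For \eqref{FB} we use the step approximation of \cite[Section 2]{CDN1}. Divide $[0,T]$ into $2^n$ equal intervals, and on each one freeze the range at its initial position. Let $u_n$ solve $\partial_tu_n+Au_n=f(u)$ in the resulting region $Q_n$, with $u_n=0$ outside $Q_n$ and $u_n(0)=u_0$. By the maximum principle, $|u-u_n|$ is bounded by the supremum of $u$ outside $Q_n$, which tends to $0$. On each step,
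\[
\tfrac d{dt}\|u_n\|_2^2+2[u_n]^2=2\int f(u)u_n,\qquad\tfrac d{dt}[u_n]^2+\|\partial_tu_n\|_2^2\le\|f(u)\|_2^2 .
\]
Since the spaces $H_t$ increase with $t$, $[u_n]$ is continuous across the steps. Hence $\sup_{t\le T}t[u_n]^2+\int_0^Tt\|\partial_tu_n\|_2^2\,dt\le C_T$, and this bound passes to $u$. The identity \eqref{weak} holds for $\varphi\in C_c^\infty((g(t),h(t)))$, and these functions are dense in $H_t$.
\end{proof}

For $t,R>0$ define
\[
E_R(t):=\min\big\{E(v):\ v\in H^s(\R),\ 0\le v\le u(t),\ v=0\mbox{ outside }[-R,R]\big\}.
\]
By compactness of the Sobolev embedding, the minimum is attained and is lower semicontinuous in $t$. As $R\to\infty$, it decreases to a Borel function $E_*(t)$ with $-\frac L2\|u(t)\|_2^2\le E_*(t)\le0$. Using cut-offs of $u(t)$ as competitors, we find
\[
\cE(t):=E(u(t))-E_*(t)\ge0 .
\]

\begin{lemma}\label{L-min}
If $v$ is a minimizer for $E_R(t_0)$, then $v\le u(t)$ for all $t\ge t_0$, and $v\le\gamma$ a.e.
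\end{lemma}

\begin{proof}
For $0\le\varphi\in H^s$ and $\eps>0$ we have $E(v)\le E((v-\eps\varphi)^+)\le E(v-\eps\varphi)$. Thus $\langle v,\varphi\rangle_s\le\int f(v)\varphi$, so $v$ is a weak subsolution. By \eqref{weak} and the weak maximum principle, $v\le u(t)$ for $t\ge t_0$.

Assume $v\not\equiv0$. Then the range tends to $\R$, by Lemma \ref{L-refl}. Let $V$ solve $V_t+AV=f(V)$ in $I=(-R-1,R+1)$, with $V=0$ outside $I$ and $V(0)=v$. Then $V(t)\ge v$, and $V(t)$ is continuous and positive in $I$ for $t>0$. In particular $V(1)\not\equiv v$, so the strong maximum principle gives $V(2)>V(1)$ in $I$. Hence there is $\eps>0$ such that $V(2)\ge v(\cdot-\xi)$ for $|\xi|\le\eps$.

Suppose $v(\cdot-\eta)\le u(t)$ for all large $t$. Once the range contains $I+\eta$, comparison gives $u(t+2)\ge V(2,\cdot-\eta)\ge v(\cdot-\eta-\xi)$ for $|\xi|\le\eps$. Starting from $\eta=0$, we conclude that every translate of $v$ lies below every $\phi\in\omega(u)$. Since $\phi$ is continuous, $v\le\inf\phi$ a.e., and \eqref{gamma} gives $v\le\gamma$.
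\end{proof}

\begin{proposition}[One-sided dissipation]\label{P-diss}
The function $\cE$ is essentially bounded on $[1,\infty)$, and
\[
\int_1^\infty\!\!\int_{\{u_t<0\}\cup\{u>\gamma\}}u_t^2\,dx\,dt<\infty .
\]
\end{proposition}

\begin{proof}
Let $\tau\in(0,1/2)$, and let $t>1$ be such that \eqref{weak} holds. Write $w=u(t-\tau)$, and let $v$ be a minimizer for $E_R(t)$. Since $v\wedge w$ is admissible at time $t-\tau$, \eqref{submod} gives
\[
E_R(t-\tau)\le E_R(t)+E(w)-E(v\vee w).
\]
Set $D_\tau=(u(t)-w)/\tau$ and $q=u(t)-v\vee w=\min\{u(t)-v,\tau D_\tau\}$. Then $q\in H_t$. By \eqref{weak} and the convexity of $E+\frac L2\|\cdot\|_2^2$,
\[
E(v\vee w)=E(u(t)-q)\ge E(u(t))+\int u_tq-\frac L2\|q\|_2^2 .
\]
Combining the two inequalities, we obtain
\[
\big[E(u(t))-E_R(t)\big]-\big[E(w)-E_R(t-\tau)\big]\le-\int u_tq+\frac L2\|q\|_2^2 .
\]
Lemma \ref{L-min} gives $u(t)-v\ge(u(t)-\gamma)^+$. Hence $|q|\le\tau|D_\tau|$ and $D_\tau q\ge D_\tau\min\{(u-\gamma)^+,\tau D_\tau\}\ge0$. Dividing by $\tau$ and letting $R\to\infty$, we get
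\[
\frac{\cE(t)-\cE(t-\tau)}\tau+\int D_\tau\min\Big\{\frac{(u-\gamma)^+}\tau,D_\tau\Big\}\le\|u_t-D_\tau\|_2\|D_\tau\|_2+\frac{L\tau}2\|D_\tau\|_2^2 .
\]
Integrate over $t\in(1,T)$, where $T$ is a Lebesgue point of $\cE$, and let $\tau\to0$. Since $D_\tau\to u_t$ in $L^2((1,T)\times\R)$, the right side tends to $0$. Fatou's lemma yields
\[
\cE(T)+\int_1^T\!\!\int_{\{u_t<0\}\cup\{u>\gamma\}}u_t^2\le\mathop{\rm ess\,sup}_{[1/2,1]}\cE<\infty .
\]
As $\cE\ge0$, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Proposition \ref{P-diss} contains \eqref{neg}. For the rest we may assume that the range tends to $\R$.

\smallskip
{\bf Step 1:} Limit profiles are steady states.

Let $\Phi=\lim u(t_n+\cdot,\cdot)$ with $t_n\to\infty$. Then $\Phi\ge\gamma$, and by Proposition \ref{P-diss}, $(\Phi-\gamma)^+$ is independent of $t$. So $\Phi$ is a steady state. It follows that
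\begin{equation}\label{slow}
u(t+\tau,x)-u(t,x)\to0\quad\mbox{as }t\to\infty,\mbox{ locally uniformly in }(\tau,x).
\end{equation}
Let $\phi\in\omega(u)$ be nonconstant. By \eqref{far}, $\phi(\pm\infty)=\inf\phi=:b$, and translating to infinity gives $f(b)=0$. At a point where $\phi=b$ we would have $A\phi<0=f(\phi)$, so $\phi>b$. Also $\phi'\in L^1(\R)$, because the tails of $\phi$ are monotone.

\smallskip
{\bf Step 2:} Moving planes.

Let $z_\lambda(x)=\phi(\lambda-x)-\phi(\lambda+x)$. We first note that
\begin{equation}\label{hopf}
z_\lambda\ge0\mbox{ on }(0,\infty),\ z_\lambda\not\equiv0\ \Longrightarrow\ z_\lambda>0\mbox{ on }(0,\infty),\ z_\lambda'(0)>0 .
\end{equation}
Indeed, $k=(A+L+1)z_\lambda$ is odd and $k\ge z_\lambda$ on $(0,\infty)$. With $G=G_{L+1}$ we have $z_\lambda(x)=\int_0^\infty[G(x-y)-G(x+y)]k(y)\,dy$. Since $G'<0$ on $(0,\infty)$, \eqref{hopf} follows from Fatou's lemma.

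Let $\lambda_0$ be the infimum of all $\lambda$ such that $z_{\lambda'}\ge0$ on $(0,\infty)$ for every $\lambda'\ge\lambda$. The function $\phi$ is not periodic, so it has at most one centre of symmetry. Hence \eqref{refl} gives $|\lambda_0|\le h_0$. If $z_{\lambda_0}\equiv0$, then \eqref{hopf} gives $\phi'(\lambda)<0$ for $\lambda>\lambda_0$, and $\phi$ is a ground state.

\smallskip
{\bf Step 3:} We show that $z_{\lambda_0}\equiv0$.

Suppose not. Put $R_1=2h_0+1$, and choose $R>R_1$ such that $\phi(y)<\min_{[-2R_1,2R_1]}\phi$ for $|y|\ge R-R_1$. By \eqref{hopf}, there is $\lambda\in(\lambda_0-1,\lambda_0)$ such that $z:=z_\lambda$ is positive on $(0,R+1]$ and negative somewhere in $(R+1,\infty)$. Move the origin to $\lambda$ and write $\check\phi(x)=\phi(-x)$, so that $z=\check\phi-\phi$. Both $\phi$ and $\check\phi$ are nonincreasing on $[R_1,\infty)$ and nondecreasing on $(-\infty,-R_1]$. The function $e=\phi+\check\phi$ satisfies $e\ge e(R)$ on $[0,R]$, strictly on $[0,R_1]$.

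No maximum principle need hold in the tails, so we use an integral identity. If $\psi\in C^{1,s}(\R)$, $\psi'\in L^1$ and $\psi(-\infty)=\psi(\infty)$, then
\begin{equation}\label{mom}
\int_\R\psi'\,[A\psi-f(\psi)]\,dx=0 .
\end{equation}
Indeed, $\int\psi'f(\psi)=0$, and integration by parts shows that $\int\psi'(x)[2\psi(x)-\psi(x+y)-\psi(x-y)]\,dx=0$ for each $y$.

Let $j$ be smooth and convex, with $j=0$ on $[0,\infty)$ and $j'=-1$ on $(-\infty,-\eps]$. Let $\zeta$ be the odd function equal to $j(z)$ for $x>0$, and set
\[
\psi=\phi-\zeta,\qquad\vartheta(x)=-j'(z(|x|))\in[0,1].
\]
Then $\psi'=(1-\vartheta)\phi'+\vartheta\check\phi'$, and $k:=(1-\vartheta)f(\phi)+\vartheta f(\check\phi)$ satisfies $|k-f(\psi)|\le L\eps$. By \eqref{odd} and convexity, $A\zeta\le-\vartheta Az$ for $x>0$. Thus $A\psi\ge k$ for $x>0$ and, by oddness of $\zeta$ and $z$, $A\psi\le k$ for $x<0$. It follows that
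\[
\psi'\,[A\psi-f(\psi)]\le L\eps|\psi'|\quad\mbox{for }|x|\ge R .
\]
For $|x|\le R$ we have $\psi=\phi$ and $A\psi-f(\psi)=\int_{R+1}^\infty K^-(x,y)j(z(y))\,dy$. Letting $\eps\to0$ in \eqref{mom}, we obtain
\[
\int_{-R}^R\phi'J\,dx\ge0,\qquad J(x):=\int_{R+1}^\infty K^-(x,y)\max\{-z(y),0\}\,dy .
\]
However, $J$ is odd and $J'>0$ on $[-R,R]$, so
\[
\int_{-R}^R\phi'J=\int_0^Re'J=-\int_0^R[e-e(R)]J'<0 .
\]
This contradiction completes the proof. \hfill$\Box$

\section{Linear problem at a ground state}

In this section $f\in C^1([0,\infty))$ and $f'(\gamma)=-\nu<0$. Fix $\delta_0>0$, with $\delta_0<\gamma$ if $\gamma>0$, such that $f'\le-\nu/2$ on $[\gamma-\delta_0,\gamma+\delta_0]\cap[0,\infty)$. Fix $a$ in \eqref{weight} so that $|A\varrho|\le\frac\nu4\varrho$, and let
\[
X:=L^1(\R;\varrho\,dx),\qquad\|z\|:=\int_\R|z|\varrho\,dx .
\]
Let $\cG$ be the set of ground states based at $\gamma$ and bounded by $M$. Their tails are monotone, so locally uniform convergence within $\cG$ is uniform, and it implies convergence of the centres.

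Suppose that $Az=cz$, where $c$ is bounded and $c\le-\nu/2$ for $|x|\ge R$. If $z$ is a classical solution vanishing at infinity, or a bounded $H^s$ solution, the maximum principle gives
\begin{equation}\label{tail}
|z|\le\|z\|_\infty\,\varrho/\varrho(R).
\end{equation}
This applies to $U-\gamma$ for $U\in\cG$. Hence the \emph{mass} $m(U):=\int_\R(U-\gamma)\,dx$ is finite and continuous on $\cG$.

Fix $U\in\cG$ with centre $0$, and let $\cL:=A-f'(U)$. This operator is self-adjoint in $L^2(\R)$, with essential spectrum $[\nu,\infty)$. The semigroup $e^{-t\cL}$ has a symmetric kernel lying between $0$ and $e^{Lt}p_t(x-y)$. So eigenfunctions are bounded and continuous, and those with eigenvalue $\le0$ are $O(\varrho)$ by \eqref{tail}. Since $U'\in L^1\cap L^\infty$, differentiating the equation shows that $U'\in\ker\cL$.

\begin{proposition}[The kernel]\label{P-ker}
The operator $\cL$ is nonnegative on odd functions, and its odd kernel is spanned by $U'$. If $0\neq w\in\ker\cL$ is even, then
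\[
\int_\R w\,dx\neq0\qquad\mbox{and}\qquad\lim_{|x|\to\infty}\frac{w(x)}{K(x)}=\frac1\nu\int_\R w\,dx .
\]
In particular, the even kernel has dimension at most one.
\end{proposition}

\begin{proof}
On odd functions, viewed as functions on $(0,\infty)$, $e^{-t\cL}$ improves positivity, because $p_t(x-y)>p_t(x+y)$ for $x,y>0$. Since $-U'>0$ there, the first assertion follows from the Perron--Frobenius theorem, as in \cite{FL}.

Let $w$ be as stated. Its extension \cite{CS} to the half-plane $y\ge0$ is
\[
W(\cdot,y)=P(\cdot,y)*w,\qquad P(x,y)=\kappa_s\,y^{2s}(x^2+y^2)^{-(1+2s)/2},\qquad\int_\R P\,dx=1 .
\]
It is continuous up to $y=0$, even in $x$, and tends to $0$ at infinity. For $y>0$, both $W$ and $P$ are analytic solutions of ${\rm div}(y^{1-2s}\nabla W)=0$. We recall from \cite{CS,FL} that there is $d_s>0$ with the following property. If $Z$ belongs to the weighted energy space and has trace $z\in L^2$, then
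\begin{equation}\label{trace}
d_s\iint y^{1-2s}\nabla W\cdot\nabla Z=\langle w,z\rangle_s,\qquad d_s\iint y^{1-2s}|\nabla Z|^2\ge[z]^2,
\end{equation}
with equality in the second relation only if $Z$ is the extension of $z$.

A nodal domain is a component $\cO$ of $\{W\ne0\}$ in the closed half-plane. The function $W\one_\cO$ belongs to the energy space, since it is the limit of the compactly supported functions $\pm(|W|-\eps)^+\one_\cO$. Let $Z=\sum a_iW\one_{\cO_i}$ be a finite sum over distinct nodal domains, with trace $z$. Applying the first relation in \eqref{trace} to each term, we find
\begin{equation}\label{courant}
[z]^2\le d_s\iint y^{1-2s}|\nabla Z|^2=\int_\R f'(U)z^2\,dx .
\end{equation}

\smallskip
{\bf Step 1:} There are finitely many nodal domains. Each meets $\{y=0\}$ and is symmetric in $x$.

By \eqref{courant}, the trace of $W\one_\cO$ cannot vanish. These traces have disjoint supports, and the quadratic form of $\cL$ is nonpositive on their span. So their number is at most the number of nonpositive eigenvalues of $\cL$, counted with multiplicity.

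Suppose that $\cO$ differs from its mirror image $\cO'$. Then it misses $\{x=0\}$, and we may assume $\cO\subset\{x>0\}$. The trace of $Z=W\one_\cO-W\one_{\cO'}$ is odd and nonzero. By the first assertion of the proposition, equality holds in \eqref{courant}, and this trace is a multiple of $U'$. Thus $Z$ is the extension of that multiple, and is analytic for $y>0$. As $Z=W$ on $\cO$, we get $Z\equiv W$. This is impossible, since $Z$ is odd and $W$ is even.

\smallskip
{\bf Step 2:} At most one nodal domain is unbounded.

Let $\cO_1\neq\cO_2$, and choose $(x_i,0)\in\cO_i$ with $x_i\ge0$, say with $x_1<x_2$. By symmetry, $\cO_2$ contains a path from $(-x_2,0)$ to $(x_2,0)$. This path separates $(x_1,0)$ from infinity in the closed half-plane. So $\cO_1$ is bounded.

\smallskip
{\bf Step 3:} Conclusion.

By Steps 1 and 2, after replacing $w$ by $-w$ if necessary, $W\ge0$ outside a bounded set. The function $w$ is not compactly supported. Otherwise $\int w(y)(x-y)^{-1-2s}dy=0$ for large $x$ by the equation, and expanding in powers of $1/x$ would show that all moments of $w$ vanish. Choose $R$ large with $w(R)>0$. By the strong maximum principle, $W>0$ on the closed half-circle of radius $R$, so $W\ge\eps P$ there for some $\eps>0$. By the maximum principle, $W\ge\eps P$ outside the half-disc. Therefore
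\[
\int_\R w\,dx=\lim_{y\to\infty}\frac{W(0,y)}{P(0,y)}\ge\eps .
\]
Finally, $w=G_\nu*k$, where $k=(f'(U)+\nu)w$ is $o(\varrho)$ at infinity and $\int k=\nu\int w$. By \eqref{heat}, $G_\nu/K\to\nu^{-2}$ at infinity. Splitting the convolution at $|y|=|x|/2$ gives $w/K\to\nu^{-2}\int k$, as claimed.
\end{proof}

Let $\Pi_-$ and $\Pi_0$ be the spectral projections of $\cL$ for $(-\infty,0)$ and $\{0\}$, and let $\Pi_+=I-\Pi_--\Pi_0$. The finitely many eigenfunctions involved are $O(\varrho)$, so these projections are bounded on $X$.

\begin{lemma}\label{L-diff}
If $V_n\ne\tilde V_n$ in $\cG$ both tend to $U$, then a subsequence of $(V_n-\tilde V_n)/\|V_n-\tilde V_n\|_\infty$ converges in $L^1\cap L^\infty$ to a nonzero element of $\ker\cL$. Consequently $U$ has a neighbourhood $\mathcal N$ in $\cG$ such that $m$ is injective on the even elements of $\mathcal N$, and
\begin{equation}\label{graph}
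\|V-\tilde V\|_\infty\le C\|\Pi_0(V-\tilde V)\|\quad\mbox{for }V,\tilde V\in\mathcal N .
\end{equation}
\end{lemma}

\begin{proof}
The quotients $z_n$ solve $Az_n=c_nz_n$, where $c_n\to f'(U)$ uniformly. By \eqref{tail}, $|z_n|\le C\varrho$, and the functions $z_n=G_1*[(c_n+1)z_n]$ are equicontinuous. This gives the first assertion. If one of the consequences failed, we would obtain a nonzero $z\in\ker\cL$ which is either even with $\int z=0$, or satisfies $\Pi_0z=0$. Both are impossible.
\end{proof}

\begin{lemma}\label{L-semi}
The operators $e^{-t\cL}$ are bounded on $X$, locally uniformly in $t\ge0$. There is $\kappa>0$ such that $\|e^{-t\cL}\Pi_+z\|\le Ce^{-\kappa t}\|z\|$.
\end{lemma}

\begin{proof}
We argue by duality. The first assertion follows from $e^{-t\cL}\varrho\le e^{(L+\nu)t}\varrho$. For the second, let $|\psi|\le\varrho$ and $z(t)=e^{-t\cL}\Pi_+\psi$. Then $|z(0)|\le C\varrho$. The spectral theorem and the kernel bound give $\|z(t)\|_\infty\le Ce^{-\kappa t}$ for some $\kappa\in(0,\nu/4]$. Outside a fixed interval, $e^{-\kappa t}\varrho$ is a supersolution for $\partial_t+\cL$. The weak maximum principle gives $|z(t)|\le Ce^{-\kappa t}\varrho$, which is the dual estimate.
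\end{proof}

\section{Convergence to a single steady state}

In this section we prove Theorem \ref{T2}. We may assume that the range tends to $\R$. For every $\delta>0$, the set
\[
\omega_\delta:=\{\phi\in\omega(u):\inf\phi<\gamma+\delta\}
\]
is nonempty and relatively open in $\omega(u)$. Recall that $u(t)$ attains its maximum in $[-h_0,h_0]$.

\subsection{Constant limits}
Suppose that (b) holds, or that (a) holds with $f'(\gamma)>0$. We claim that, for small $\delta$, no ground state $U$ has its base in $[\gamma,\gamma+\delta)$.

If $f'(\gamma)>0$, the base would be $\gamma$, and $A(U-\gamma)\ge c(U-\gamma)$ on a half-line for some $c>0$. Take an interval in this half-line whose first Dirichlet eigenvalue is less than $c$. Touching $U-\gamma$ from below by a multiple of the eigenfunction gives a contradiction.

Under (b), $AU\ge0$ for $|x|\ge R$, with some $R>1$. Let $\Gamma$ be the convolution of $|x|^{2s-1}$ (of $\log|x|$ if $s=1/2$) with a mollifier supported in $[-1,1]$. Then $A\Gamma=0$ for $|x|>1$, and $\Gamma\to\infty$ at infinity. At a global minimum point of $U+\eps\Gamma$ we have $A(U+\eps\Gamma)<0$, so this point lies in $[-R,R]$. Letting $\eps\to0$ gives $\inf U\ge\min_{[-R,R]}U$, which is false. The claim is proved.

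Thus $\omega_\delta$ consists of constant zeros of $f$. If $\omega(u)$ were not a single point, then by connectedness $\omega_\delta$ would contain three constants $b_1<b_2<b_3$. Since $b_1\in\omega(u)$, we would have $u\le b_2$ at some time, and hence at all later times. This contradicts $b_3\in\omega(u)$. So $\omega(u)=\{\gamma\}$.

From now on $f'(\gamma)<0$, and we use the notation of Section 4. If $\gamma\in\omega(u)$, then $u\le\gamma+\delta_0$ at some time, and comparison with $v'=f(v)$ gives $\omega(u)=\{\gamma\}$. It remains to treat the case
\begin{equation}\label{case}
\omega(u)\cap\cG=\omega_{\delta_0}\quad\mbox{is nonempty and relatively open in }\omega(u).
\end{equation}
For $\eps\in(0,1)$ we choose $\delta(\eps)\in(0,\delta_0/4)$ such that
\begin{equation}\label{delta}
|f'(r_1)-f'(r_2)|\le\eps\quad\mbox{if }r_1,r_2\in[0,M],\ |r_1-r_2|\le3\delta(\eps).
\end{equation}

\subsection{Convergence of the shape}
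The following lemma is the key step.

\begin{lemma}[One-way drift]\label{L-drift}
Assume \eqref{case}, and let $U\in\omega(u)\cap\cG$. Suppose that $U$ lies on a continuous curve $q\mapsto U_q\in\cG$, defined for $q$ near $m(U)$, with a common centre and with $m(U_q)=q$. Then there is $r>0$ with the following property. If $k_n<l_n$ are integers such that $k_n\to\infty$,
\[
\bd(u(k),U)\le r\ \mbox{ for all integers }k\in[k_n,l_n],\qquad u(k_n)\to U,\qquad u(l_n)\to V\neq U,
\]
then $m(V)<m(U)$.
\end{lemma}

\begin{proof}
Move the origin to the centre of $U$. By \eqref{graph}, the continuous map $(q,\xi)\mapsto\Pi_0(U_q(\cdot-\xi)-U)$ is injective near $(m(U),0)$. By Proposition \ref{P-ker} and invariance of domain,
\[
\ker\cL={\rm span}\{U',w\},\qquad w\mbox{ even},\qquad\int w>0,
\]
and every small $p\in\ker\cL$ equals $\Pi_0(\mathcal V(p)-U)$ for a unique $\mathcal V(p)\in\mathcal N$. The map $\mathcal V$ is Lipschitz by \eqref{graph}.

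Let $\eps>0$ be small and $\delta=\delta(\eps)$. The constants $c,C$ below do not depend on $\eps$ or $r$.

\smallskip
{\bf Step 1:} The distant part of the solution acts as an absorption term.

If $\gamma=0$, set $\hat u=u$ and $\hat\sigma=\sigma$. If $\gamma>0$, choose $\eta\in(0,\delta)$ with $L\eta\le\min_{[\gamma-2\delta,\gamma-\delta]}f$. Let $\beta$ be smooth and convex, constant on $(-\infty,\gamma-\delta-\eta]$, and equal to the identity on $[\gamma-\delta,\infty)$. Between these two intervals we have $0\le\beta(v)-v\le\eta(1-\beta'(v))$. It follows that
\[
\beta(v)\ge\gamma-2\delta\quad\mbox{and}\quad\beta'(v)f(v)\le f(\beta(v))\quad\mbox{for all }v .
\]
Set $\hat u=\beta(u)$ and $\hat\sigma=f(\hat u)-\hat u_t-A\hat u$. The function $\hat u$ is constant near the free boundaries and near infinity, so $\hat\sigma$ is continuous, and bounded locally in time. Convexity gives $\hat u_t+A\hat u\le\beta'(u)f(u)$. Thus in both cases
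\begin{equation}\label{hat}
\hat u_t+A\hat u=f(\hat u)-\hat\sigma,\qquad\hat\sigma\ge0 .
\end{equation}
We claim that
\begin{equation}\label{sign}
\int_\R\hat\sigma(t)\,w\,dx\ge c\|\hat\sigma(t)\|\quad\mbox{for all large }t .
\end{equation}
By Proposition \ref{P-ker}, there is $R_0$ such that $w\ge c\varrho$ outside $I_0=[-R_0,R_0]$ and $\int_{I_0}w>0$. If $\gamma=0$, then $\hat\sigma=0$ on $I_0$ for large $t$. If $\gamma>0$, the nonnegative function $\hat u-u$ vanishes on an interval which expands to $\R$, and $\hat\sigma=K*(\hat u-u)$ on $I_0$. Hence $\sup_{I_0}\hat\sigma\le(1+o(1))\inf_{I_0}\hat\sigma$ as $t\to\infty$. In both cases \eqref{sign} follows.

\smallskip
{\bf Step 2:} Estimates over one unit of time.

Take $R_1>2h_0$ with $U(R_1)\le\gamma+\delta$. Let $r$ be small, $n$ large and $k_n\le k\le l_n$. By \eqref{slow}, $|u(t)-U|\le\delta$ on $[-R_1,R_1]$ for $t\in[k,k+1]$. Outside this interval $u\le\gamma+2\delta$ by monotonicity. So $|\hat u(t)-U|\le3\delta$ on $\R$. Also $\|\hat u(k)-U\|$ is small when $r$ is small. We may therefore define
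\[
V_k:=\mathcal V\big(\Pi_0(\hat u(k)-U)\big),\qquad z_k:=\hat u(k)-V_k,\qquad S_k:=\int_k^{k+1}\|\hat\sigma(t)\|\,dt,
\]
and assume $|V_k-U|\le\delta$. Note that $\Pi_0z_k=0$. By \eqref{hat} and \eqref{delta}, the function $z(t)=\hat u(t)-V_k$ satisfies
\[
z_t+\cL z=N-\hat\sigma,\qquad|N|\le\eps|z|\qquad\mbox{on }[k,k+1].
\]
Duhamel's formula and Gronwall's inequality give $\|z(t)\|\le C(\|z_k\|+S_k)$, and then
\[
\|z(k+1)-e^{-\cL}z_k\|\le C(\eps\|z_k\|+S_k).
\]
For $k<l_n$ we have $z(k+1)=z_{k+1}+V_{k+1}-V_k$. Applying $\Pi_0$ and using \eqref{graph}, we deduce
\begin{equation}\label{one}
\|V_{k+1}-V_k\|+\|z_{k+1}-e^{-\cL}z_k\|\le C(\eps\|z_k\|+S_k).
\end{equation}
Pairing Duhamel's formula with $w$ and using \eqref{sign}, we also get
\begin{equation}\label{two}
\int(V_{k+1}-V_k)\,w=\int_k^{k+1}\!\!\int(N-\hat\sigma)\,w\le C\eps(\|z_k\|+S_k)-cS_k .
\end{equation}

\smallskip
{\bf Step 3:} Summation.

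Let $S=\sum_{k_n\le k<l_n}S_k$. By \eqref{case}, $V\in\mathcal N$ if $r$ is small, so $\|z_{k_n}\|+\|z_{l_n}\|\to0$. We iterate \eqref{one} forwards from $k_n$ for $\Pi_+z_k$, using Lemma \ref{L-semi}. We iterate it backwards from $l_n$ for $\Pi_-z_k$, using the exponential decay of $e^{t\cL}\Pi_-$. This gives
\[
\sum_{k=k_n}^{l_n}\|z_k\|\le o(1)+C\eps\sum_{k=k_n}^{l_n}\|z_k\|+CS .
\]
For small $\eps$ we obtain $\sum\|z_k\|\le CS+o(1)$. Summing \eqref{one} and \eqref{two}, and fixing $\eps$ small enough, we find
\[
\|V_{l_n}-V_{k_n}\|\le CS+o(1),\qquad\int(V_{l_n}-V_{k_n})\,w\le-\frac c2S+o(1).
\]
Eliminating $S$ and letting $n\to\infty$ yields
\begin{equation}\label{cone}
\|V-U\|\le-C\int(V-U)\,w .
\end{equation}
Suppose that there are $V\in\cG\setminus\{U\}$ arbitrarily close to $U$ which satisfy \eqref{cone} and $m(V)\ge m(U)$. Then Lemma \ref{L-diff} gives $z=b_1U'+b_2w\ne0$ with $\|z\|\le-Cb_2\int w^2$ and $b_2\int w\ge0$. This is impossible, since $\int w>0$. So the lemma holds once $r$ is small enough.
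\end{proof}

\begin{proposition}\label{P-shape}
Under \eqref{case}, $\omega(u)$ consists of translates of one even ground state $U\in\cG$.
\end{proposition}

\begin{proof}
Set $m(\phi)=\int(\phi-\gamma)$ for $\phi\in\omega(u)$. This is finite on the open subset $\omega(u)\cap\cG$ and infinite elsewhere. By Fatou's lemma and the continuity of $m$ on $\cG$, the map $m:\omega(u)\to[0,\infty]$ is continuous. We claim that it is constant.

If not, its range contains an interval $[m_1,m_2]$ with $m_1<m_2<\infty$. Let $\cK$ be the compact set of even translates of those $\phi\in\omega(u)$ with $m(\phi)\le m_2$. By Lemma \ref{L-diff}, $\cK$ is a finite union of compact sets $\cK_i$, each of which is mapped by $m$ homeomorphically onto a compact set $J_i\subset\R$. The boundaries $\partial J_i$ are nowhere dense, so we can choose $\bar m\in(m_1,m_2)\setminus\bigcup_i\partial J_i$. Then every $U\in\omega(u)$ with $m(U)=\bar m$ satisfies the hypothesis of Lemma \ref{L-drift}.

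Choose $\phi_k\in\omega(u)$ with $\bd(u(k),\phi_k)\to0$. By \eqref{slow}, $\bd(\phi_k,\phi_{k+1})\to0$, and every point of $\omega(u)$ is a limit point of $(\phi_k)$. Hence there are integers $k_n<k_n'$ with $k_n\to\infty$ and
\[
m(\phi_{k_n})\le\bar m<m(\phi_k)\ \mbox{ for }k_n<k\le k_n',\qquad m(\phi_{k_n'})\to m_2 .
\]
Along a subsequence, $u(k_n)\to U$ with $m(U)=\bar m$. Take $r$ as in Lemma \ref{L-drift}, and so small that $m(\phi)<(\bar m+m_2)/2$ whenever $\phi\in\omega(u)$ and $\bd(\phi,U)\le r$. Let $l_n$ be the first integer after $k_n$ with $\bd(u(l_n),U)\ge r/2$. Then $l_n\le k_n'$ for large $n$. Along a further subsequence, $u(l_n)\to V$ with $\bd(V,U)=r/2$ and $m(V)\ge\bar m$. This contradicts Lemma \ref{L-drift}.

So $m$ is constant, and $\omega(u)\subset\cG$. The set of even translates of elements of $\omega(u)$ is connected, and it is discrete by Lemma \ref{L-diff}. Hence it is a single point.
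\end{proof}

\subsection{Convergence of the centre}
To stop the centre from drifting, we need the edges of the plateau to recede fast enough.

\begin{lemma}\label{L-speed}
Let $\gamma>0$ and $f'(\gamma)<0$. Suppose that $\omega(u)=\{\gamma\}$, or that $\omega(u)$ consists of translates of one $U\in\cG$. Then for each $\ell\in(\gamma-\delta_0,\gamma)$ there is $c>0$ such that $u(t,x)\ge\ell$ for $|x|\le ct$ and all large $t$.
\end{lemma}

\begin{proof}
The assumption and the monotonicity of the tails give
\begin{equation}\label{above}
\limsup_{t\to\infty,\ |x|\to\infty}u(t,x)\le\gamma .
\end{equation}

{\bf Step 1:} There is no nonincreasing steady state $\Theta$ with $0\le\Theta\le\gamma$ and $\Theta(0)=\ell$.

Suppose there is one. Since $\Theta(-\infty)$ is a zero of $f$, it equals $\gamma$. Put $\Theta_R(x)=\Theta(|x|-R)$. For $x>0$ and large $R$,
\[
A\Theta_R(x)-f(\Theta_R(x))=\int_{-\infty}^0K(x-y)[\Theta(y-R)-\Theta(-y-R)]\,dy\ge c_1(x+R)^{-2s},
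\]
with $c_1>0$ independent of $R$. Indeed, the bracket is nonnegative, and is at least $\Theta(-2R)-\ell$ for $y\le-R$.

By \eqref{above}, there are $t_0,R_0$ such that $u\le\gamma+\delta_0$ for $t\ge t_0$ and $|x|\ge R_0$. Choose $B$ with $B\varrho\ge u(t_0)$ on $\R$ and $B\varrho\ge M$ on $[-R_0,R_0]$. Let $z=u-\Theta_R-B\varrho$ for $t\ge t_0$. A point where $z>0$ lies in the range and has $|x|>R_0$. At such a point,
\[
z_t+Az\le f(u)-f(\Theta_R)+\tfrac\nu4B\varrho-c_1(|x|+R)^{-2s}.
\]
If $|x|\le R$, then $\ell\le\Theta_R<u\le\gamma+\delta_0$. So $f(u)-f(\Theta_R)\le-\frac\nu2B\varrho$, and the right side is negative. If $|x|\ge R$, the right side is at most $Lz+(L+\nu)B\varrho-c_1(2|x|)^{-2s}$, which is at most $Lz$ when $R$ is large. Hence $z\le0$. Letting $t\to\infty$ and then $x\to\infty$ gives $\gamma\le\Theta(\infty)\le\ell$, a contradiction.

\smallskip
{\bf Step 2:} There is an integer $n>h_0+1$ such that
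\[
t\ge n,\quad b\ge n,\quad h(t-1)\ge b+n,\quad u(t,b)\ge\ell\quad\Longrightarrow\quad u(t+1,b+1/n)\ge\ell .
\]

Otherwise take counterexamples $(t_n,b_n)$. A subsequence of $u(t_n+\cdot,b_n+\cdot)$ converges to a solution $\Phi$ on $(-1,\infty)\times\R$. It is nonincreasing in $x$, at most $\gamma$ by \eqref{above}, and nondecreasing in $t$ by \eqref{neg}. Also $\Phi(1,0)\le\ell\le\Phi(0,0)$. So the nonnegative function $z=\Phi(t+1,x)-\Phi(t,x)$ vanishes at $(0,0)$. The equation gives $Az(0,0)=0$, whence $z(0,\cdot)\equiv0$. Thus $\Phi$ is stationary for $t\in[0,1]$, contrary to Step 1.

\smallskip
{\bf Step 3:} Iteration.

Call a pair $(b,T)$ with $b,T\ge n$ good if $u(t,b)\ge\ell$ and $h(t-1)\ge b+n$ for all $t\ge T$. The pair $(n,T)$ is good for large $T$. If $(b,T)$ is good, then $u(t,b+1/n)\ge\ell$ for $t\ge T+1$, by Step 2. For \eqref{FB} we also use $u\ge\ell$ on $[b-1,b]$. It gives $h'(t)\ge\frac{\mu\ell}{2s}(n+2)^{-2s}$ for $t\ge T$, as long as $h(t)\le b+n+1$. So $(b+1/n,T+T_*)$ is good, with $T_*$ independent of $(b,T)$.

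By induction and monotonicity, $u(t,x)\ge\ell$ for $h_0\le x\le ct$ and large $t$. The left side is treated in the same way, and $[-h_0,h_0]$ is covered by \eqref{gamma}.
\end{proof}

\begin{proof}[\bf Completion of the proof of Theorem \ref{T2}]
Let $U$ be as in Proposition \ref{P-shape}. There is a bounded function $\xi(t)$ such that $u(t,\xi(t)+\cdot)\to U$ locally uniformly. By \eqref{slow}, $\xi(t+\tau)-\xi(t)\to0$ locally uniformly in $\tau$. We must show that $\xi(t)$ converges.

Let $z^\lambda(t,x)=u(t,\lambda+x)-u(t,\lambda-x)$. By Lemmas \ref{L-reg} and \ref{L-refl}, the total variation of $u(t)$ is bounded for large $t$. Moreover $z^{h_0}\le0\le z^{-h_0}$ for $x>0$. Hence, for $\lambda,\lambda'$ in a bounded set,
\begin{equation}\label{BV}
\|z^\lambda(t)-z^{\lambda'}(t)\|_1\le C|\lambda-\lambda'|,\qquad\|z^\lambda(t)\|_1\le C .
\end{equation}

Consider $\Psi_t(\lambda)=\int z^\lambda(t)\,U'\,dx$. Its derivative is twice the integral of $U'(\cdot-\lambda)$ against the bounded measure $\partial_xu(t)$. Since $U'$ is continuous and vanishes at infinity,
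\[
\Psi_t(\xi(t))\to0,\qquad\Psi_t'(\xi(t)+\eta)\to2\int U'(x-\eta)U'(x)\,dx\quad\mbox{uniformly for }|\eta|\le1 .
\]
After changing $\xi(t)$ by $o(1)$, we may therefore assume that $\Psi_t(\xi(t))=0$ for large $t$. Then, for some $\eta_0>0$,
\begin{equation}\label{mod}
|\lambda-\xi(t)|\le C\|z^\lambda(t)\|\quad\mbox{if }|\lambda-\xi(t)|\le\eta_0 .
\end{equation}
Set $\zeta(t)=\|z^{\xi(t)}(t)\|$.

Fix $T>0$ and $\eps\in(0,1)$, and let $\delta=\delta(\eps)$. For large $t$, consider $z(\tau)=z^{\xi(t)}(\tau)$ for $\tau\in[t,t+T]$. Where both values $u(\tau,\xi(t)\pm x)$ are at least $\gamma-\delta$, they lie within $3\delta$ of $U(x)$, by local convergence and monotonicity of the tails. The set of remaining points is empty if $\gamma=0$. If $\gamma>0$, it lies in $\{|x|\ge c\tau/2\}$ by Lemma \ref{L-speed}. So \eqref{whole}, \eqref{delta} and \eqref{BV} give
\[
\|z_\tau+\cL z\|\le\eps\|z\|+e(\tau),\qquad e(\tau):=C_\eps\tau^{-1-2s}+C\|\sigma(\tau)\| .
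\]
For \eqref{FB}, \eqref{flux} shows that $\|\sigma\|\le C(h^{-1-2s}h'+|g|^{-1-2s}|g'|)$. Thus $e\in L^1(1,\infty)$ for both problems.

The function $z(t)$ is odd and orthogonal to $U'$. So $z(t)=\Pi_+z(t)$ by Proposition \ref{P-ker}. Lemma \ref{L-semi} and Duhamel's formula yield
\[
\|z(t+T)\|\le(Ce^{-\kappa T}+C_T\eps)\,\zeta(t)+C_T\int_t^{t+T}e\,d\tau .
\]
By \eqref{mod} and \eqref{BV}, $|\xi(t+T)-\xi(t)|+\zeta(t+T)\le C\|z(t+T)\|$. Choosing first $T$ large and then $\eps$ small, we obtain
\[
|\xi(t+T)-\xi(t)|+\zeta(t+T)\le\frac12\zeta(t)+C\int_t^{t+T}e\,d\tau\quad\mbox{for large }t .
\]
Summing over $t=kT$ gives $\sum_k|\xi(kT+T)-\xi(kT)|<\infty$. Hence $\xi(t)$ converges.
\end{proof}

\section{Vanishing-transition-spreading trichotomy}

In this section we prove Theorem \ref{T3}.

\smallskip
{\bf Step 1:} The three alternatives.

Comparison with $v'=f(v)$ shows that $u$ is bounded and that $\limsup\|u(t)\|_\infty\le1$. By Theorem \ref{T2} and Section 5.1, $u$ converges to $0$, $\theta$, $1$, or a ground state based at $0$.

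If the limit were $\theta$, then $\|u(t)\|_\infty\to\theta$. So $F(u)\le0$ for large $t$, and $\cE(t)\ge E(u(t))\ge-\int F(u)\to\infty$, contrary to Proposition \ref{P-diss}. If the limit is $0$, then the convergence is uniform and $f(u)\le0$ for large $t$, so $h-g$ is bounded by \eqref{mass}. If the limit is $1$, Lemma \ref{L-speed} gives $h\ge ct$ and $h'\ge c\,t\,h^{-2s}$ for large $t$. The same bounds hold for $-g$, and (iii) follows.

\smallskip
{\bf Step 2:} The rate in the transition case.

The convergence to $U$ is uniform, because the tails are monotone. So $f(u)\le-\frac\nu2u$ for large $t$ and $|x|$, and the maximum principle gives $u\le B\varrho$ for all $t$, with some constant $B$. Hence $u(t)\to U$ in $L^1$, and \eqref{mass} gives $h(t+1)-h(t)\le C$.

Let $\eta\in(0,1/2)$, and let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1-\eta]$ and $\chi=1$ on $[1,\infty)$. Put $H=h(t)$, and test \eqref{whole} on $[t,t+1]$ with $\chi(x/H)$. During this time $\int u\,\chi(x/H)\,dx\le C\eta H^{-2s}$, if $t$ is large. Using \eqref{flux}, we get
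\[
\frac{c_s}\mu H^{2s}[h(t+1)-h(t)]=-\int_t^{t+1}\!\!\int u(\tau,x)\,(A\chi)(x/H)\,dx\,d\tau+O(\eta).
\]
The function $A\chi$ is bounded and continuous, and $-A\chi(0)=\int K\chi=\frac{c_s}{2s}+O(\eta)$. Letting $t\to\infty$ and then $\eta\to0$, we obtain
\[
h(t+1)^{1+2s}-h(t)^{1+2s}\to\frac{(1+2s)\mu}{2s}\int_\R U\,dx .
\]
This and the same argument for $g$ prove (ii).

\smallskip
{\bf Step 3:} Vanishing and spreading are open conditions on $\alpha$.

For two ordered solutions with nested ranges, \eqref{mass} shows that
\[
\Delta(t):=\|u_2(t)-u_1(t)\|_1+\frac{c_s}\mu\big[(h_2-g_2)-(h_1-g_1)\big](t)\le e^{Lt}\Delta(0).
\]
By \cite[Lemma 4.3]{CDN1}, ordered data with strictly nested initial intervals give ordered solutions with nested ranges. Enlarging $h_0$ slightly and using the estimate for $\Delta$ removes the strictness. Thus the solution and its range are nondecreasing and continuous in $\alpha$ at each fixed time. For $u(t)$, the continuity holds in $L^1$ and, by Lemma \ref{L-reg}, uniformly on any compact set once $t$ is so large that this set lies well inside the range.

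Vanishing occurs if $\|u(t)\|_\infty<\theta$ at some time. By \eqref{duh}, this holds if $\|u(t-1)\|_1$ is small. So vanishing is an open condition, and it occurs for small $\alpha$.

We claim that spreading occurs if and only if $E_*(t)<0$ for some $t$. If $E_*(t)<0$, then Lemma \ref{L-min} gives $\gamma>0$, and so $\gamma=1$. If $E_*\equiv0$, we may take $v=0$ in the proof of Proposition \ref{P-diss}, which then gives $\int_1^\infty\|u_t\|_2^2\,dt<\infty$. In this case $\|u(t)\|_2=o(\sqrt t)$, and Lemma \ref{L-speed} rules out spreading.

Hence, if spreading occurs, Lemma \ref{L-min} provides a compactly supported $v$ with $E(v)<0$ and $0\le v\le u(t)$ for all large $t$. For $\lambda<1$ close to $1$ we still have $E(\lambda v)<0$. Fix $t$ so large that the support of $v$ lies well inside the range. Then $\lambda v$ lies below the solution at time $t$ for all nearby $\alpha$. So spreading is an open condition.

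If $F(1)>0$, choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\int F(\chi)>0$. Then $E(\chi(\cdot/R))=\frac12R^{1-2s}[\chi]^2-R\int F(\chi)<0$ for large $R$. If $\psi$ is positive on a long enough interval, a translate of this function lies below $u(t)$ for large $\alpha$ and small $t>0$, and spreading occurs.

\smallskip
{\bf Step 4:} Transition occurs for at most one $\alpha$.

Suppose that $u_1\le u_2$ correspond to $\alpha_1<\alpha_2$ and converge to ground states $U_1\le U_2$ based at $0$. If $U_1\neq U_2$, then $m(U_1)<m(U_2)$, so no translate of $U_1$ equals $U_2$. The set $\{\xi:U_1(\cdot-\xi)\le U_2\}$ is closed and contains $0$. It is also open. Indeed, the inequality is strict by the strong maximum principle, so it persists on any compact set for nearby $\xi$. It then extends to the tails, where $f'\le-\nu/2$, by the maximum principle. So this set is $\R$, which is absurd. Hence $U_1=U_2=:U$.

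Since $U'\in\ker\cL$ changes sign, $\cL$ has a negative eigenvalue. So on a large interval $\cL$ has a principal Dirichlet eigenvalue $-2\kappa_1<0$, with eigenfunction $\varphi\ge0$. For large $t$, the function $u_2-u_1$ is positive on the closure of this interval. It solves a linear equation there whose coefficient tends to $f'(U)$ uniformly. By comparison, $u_2-u_1\ge\eps e^{\kappa_1t}\varphi$ for some $\eps>0$ and all large $t$. This is impossible, since $u_2$ is bounded.

Finally, let $\alpha^*$ be the supremum of those $\alpha$ for which vanishing occurs. By monotonicity, vanishing occurs for all $\alpha<\alpha^*$. If $\alpha^*<\infty$, then Step 3 shows that transition occurs at $\alpha^*$, and Step 4 shows that spreading occurs for all $\alpha>\alpha^*$. \hfill$\Box$

\end{document}
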